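\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\oo}{{\cal O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{{\rm pf}}
\newenvironment{stat}[2]{\par\medskip\noindent{\bf #1 #2.} --- \itshape}{\par\medskip}
\newenvironment{rem}[2]{\par\medskip\noindent\textsc{#1 #2.} --- }{\par\medskip}
\newenvironment{prf}[1][Proof]{\par\textit{#1} --- }{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf INVOLUTIONS AND DISCRIMINANTS}
\centerline{\large\bf OF LINEAR SYSTEMS OF QUADRICS}

\vskip 0.8cm
\centerline{\Large\bf Introduction}
\vskip 0.6cm

The subject of this text is the link between the factors of the discriminant of a linear system of quadrics and the involutions of its base locus. We show that each determines the other, for any number of quadrics and in any characteristic, under a regularity hypothesis whose numerical bound is optimal.

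\medskip

The starting point is a theorem of d'Almeida, Gruson and Perrin \cite[Th\'eor\`eme 0.1]{AGP}, which answers a question of \cite{ACGH}. A complex curve of genus 5 which is neither hyperelliptic nor trigonal is the base locus of a net of quadrics of $\PP^4$. The theorem says that it has a fixed-point-free involution if and only if the discriminant quintic of the net is the union of a conic and a cubic. This is the case $r=3$, $k=\CC$ of the following result.

\begin{stat}{Theorem}{0.1}
Let $k$ be an algebraically closed field of any characteristic, and let $X\subset\PP^{2r-2}_k$ be a smooth complete intersection of $r\geq3$ quadrics. The discriminant $\delta$ of the system of quadrics containing $X$ is a square-free form of degree $2r-1$. The fixed-point-free involutions of $X$ are in bijection with the factors of degree $r-1$ of $\delta$, taken up to scalars.
\end{stat}

\noindent
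In characteristic 2, $\delta$ means the half-discriminant. The varieties in the theorem are the complete intersections of quadrics which are canonically embedded.

\medskip

We deduce it from a general statement, proved in the first two sections. Let $W$ be a space of dimension $r\geq2$ of quadratic forms on a vector space $V$, with base scheme $X$ and discriminant $\delta$. Let $G\subset GL(V)$ be the group fixing every form of $W$, and let $p$ be the characteristic. The hypothesis is:

\medskip
\noindent$(*)$\quad \textit{the quadrics which are singular at some point of $X$ form a subset of codimension at least $3$ of $\PP(W)$.}
\medskip

\noindent
It holds for every smooth complete intersection. It also holds for every smooth variety of $\PP^n$ cut out by $W$ if $n\geq 2\dim X+3$. We call a reduced hypersurface $D\subset\PP(W)$ \emph{pointed} if the generic quadric of each component has a singular point which is rational over the function field of that component.

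\begin{stat}{Theorem}{0.2}
Assume $(*)$.

{\rm (i)} Let $D$ be pointed and let $L\subset\PP(W)$ be a general line. The product $\sigma_D$ of the reflections attached to the points of $D\cap L$ does not depend on $L$. The group $G$ consists exactly of the $\sigma_D$, and it is an elementary abelian $2$-group.

{\rm (ii)} If $p\neq2$, then $\delta$ is nonzero and square-free. The same is true for $p=2$ if $X$ is a smooth complete intersection of $r$ quadrics in $\PP^{2m}$ with $m\geq r-1$.

{\rm (iii)} If $\delta$ is square-free with $s$ irreducible factors, then $G/\{\pm1\}\simeq(\ZZ/2)^{s-1}$. Its nontrivial elements correspond to the unordered factorizations $\delta=ff'$ into nonconstant forms, up to scalars. If $\deg f\leq\deg f'$, the corresponding element is represented by $\sigma=\sigma_{\{f=0\}}$, and $\rk(1-\sigma)=\deg f$. For $p\neq2$, the forms of $W$ are simultaneously block diagonal, with one block for each irreducible factor of $\delta$.
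\end{stat}

\noindent
The number 3 in $(*)$ cannot be replaced by 2 for any $r\geq3$, and the bound $m\geq r-1$ is sharp (Examples 2.5).

\medskip

The third section treats canonical embeddings. Besides Theorem 0.1, it answers in every genus the question of when the discriminant of a canonical curve factors.

\begin{stat}{Theorem}{0.3}
Let $p\neq2$, let $C\subset\PP^{g-1}$ be a smooth canonical curve of genus $g\geq6$, and let $\delta$ be the discriminant of the system of all quadrics containing $C$. Then $\delta$ is irreducible, except exactly when $C$ is bielliptic, or $g=6$ and $C$ is trigonal or a plane quintic. If $C$ is bielliptic, $\delta$ is the product of a linear form and an irreducible form.
\end{stat}

Several special cases of Theorem 0.2 were known. For pencils and $p\neq2$ it is the classical simultaneous diagonalization. Pencils in characteristic 2 are treated by Dolgachev and Duncan \cite{DD} when $\dim V$ is odd, using the reflections recalled in 1.3, and are studied by Zhang \cite{Z} when $\dim V$ is even. The block decomposition for a curve of genus 5 is \cite[Lemme 1.7]{AGP}. For smooth intersections of three quadrics and $p\neq2$, Beauville \cite[Ch.~VI]{B} describes the net and its automorphisms by a theta-characteristic on the nodal discriminant. In characteristic 0 the block decomposition of such a net also follows from the criteria of Kerner and Vinnikov \cite{KV}. We do not claim the case of nets with $p\neq2$ as new. For complete intersections of more quadrics and $p\neq2$, Ishitsuka \cite{I} expresses $G/\{\pm1\}$ through the endomorphism algebra of a theta-characteristic; Theorem 0.2 computes this group.

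These approaches to nets and larger systems rest on a determinantal representation of $\delta$. The half-discriminant comes with no such representation, and discriminants of smooth quadric bundles can be non-reduced in characteristic 2 \cite{Ta}. We use instead the conductor of $D$, which requires no knowledge of the singularities of $D$. To our knowledge Theorem 0.1 is new in characteristic 2 even for curves of genus 5.

Finally, Theorem 0.3 should be compared with Teixidor's theorem \cite{Te} on the complex curves whose $W^1_{g-1}$ is reducible: they are trigonal, bielliptic, or \'etale double covers of a curve of genus 3. In genus 5 the curve $W^1_4$ is a double cover of the discriminant. In higher genus $W^1_{g-1}$ only accounts for quadrics of rank at most 4.

\section{The construction of the involutions}

\subsection{Notation and reminders}

The field $k$ is algebraically closed of characteristic $p\geq0$. We put $N=\dim V$, and $\PP(V)$ is the space of lines of $V$. For $\lambda\in W$ we write $q_\lambda$ for the quadratic form and
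$$b_\lambda(x,y)=q_\lambda(x+y)-q_\lambda(x)-q_\lambda(y)$$
for its polar form. Let $S=\bigoplus S_d$ be the ring of polynomial functions on $W$. We write $q$ and $b$ for the universal forms, with coefficients in $S_1$. For $\mu\in W$, let $\partial_\mu$ be the derivative in the direction $\mu$. For $v\in V\otimes S$ we have
\begin{equation}\label{der}
\partial_\mu\big(q(v)\big)=q_\mu(v)+b(v,\partial_\mu v).
\end{equation}

A \emph{vertex} of a quadratic form over a field is a nonzero isotropic vector in the kernel of the polar form. It represents a singular point of the quadric. Together with $0$, the vertices form a vector space.

We put $\delta=\det b$, unless $p=2$ and $N=2m+1$. In that case $b$ is alternating, and its principal Pfaffians of size $2m$ form a vector $\pf\in V\otimes S_m$ with $b(\pf,\cdot)=0$. We then put $\delta=q(\pf)$; this is the half-discriminant \cite[\S2]{DD}. In all cases $\delta\in S_N$, and $\delta(\lambda)=0$ if and only if $q_\lambda$ has a vertex. We write $\Delta=\{\delta=0\}\subset\PP(W)$. A square-free form is understood to be nonzero.

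Let $\Sigma\subset\PP(W)$ be the closed set of quadrics having a vertex on $X$. Hypothesis $(*)$ reads $\codim\Sigma\geq3$; for $r\leq3$ it means that $\Sigma$ is empty.

\begin{stat}{Fact}{1.1}
If $X$ is a smooth complete intersection of $r$ quadrics, then $\Sigma=\emptyset$. If the scheme $X$ is smooth of pure dimension $e$, then $\codim\Sigma\geq N-1-2e$.
\end{stat}

\begin{prf}
The affine tangent space of $X$ at $x$ is the intersection of the kernels of the forms $b_\lambda(x,\cdot)$. So the $\lambda$ for which $x$ is a vertex form a subspace of codimension $N-1-\dim T_xX$ of $W$. Both assertions follow.
\end{prf}

We shall also use the classical fact that the Jacobian ideal of a hypersurface lies in its conductor. We recall the proof, to show that it holds in every characteristic.

\begin{stat}{Fact}{1.2}
Let $F\in k[t_1,\dots,t_n]$ be square-free, let $A=k[t_1,\dots,t_n]/(F)$, and let $\tilde A$ be the normalization of $A$. Then $(\partial F/\partial t_i)\,\tilde A\subset A$ for every $i$.
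\end{stat}

\begin{prf}
By linearity it is enough to treat the derivative in a general direction. No irreducible factor of $F$ is a $p$-th power. So, after a linear change of coordinates, we may assume that this derivative is $\partial/\partial t_n$, and that $F$ is monic and separable as a polynomial in $t_n$ over $B=k[t_1,\dots,t_{n-1}]$. By the formula of Euler and Dedekind, the dual of $A$ for the trace form over $B$ is $(\partial F/\partial t_n)^{-1}A$. This dual contains $\tilde A$, because the traces of the elements of $\tilde A$ lie in the normal ring $B$.
\end{prf}

Until the end of the proof of Theorem 0.2 we assume $(*)$.

\subsection{Pointed hypersurfaces}

\begin{stat}{Lemma}{1.3}
{\rm (i)} The form $q$ has no vertex over the fraction field of $S$.

{\rm (ii)} Let $f\in S$ be an irreducible form, let $K$ be the fraction field of $S/(f)$, and let $v$ be a vertex of $q$ over $K$. There is $c\in K^*$ such that
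\begin{equation}\label{tan}
q_\mu(v)=c\,\partial_\mu f\quad\text{for all }\mu\in W.
\end{equation}
Moreover $v$ is unique up to an element of $K^*$.
\end{stat}

\begin{prf}
After clearing denominators, we may represent a vertex by some $v\in V\otimes S$.

(i) By (\ref{der}) we would have $q_\mu(v)=0$ for all $\mu$. Then $\Sigma=\PP(W)$, which is excluded.

(ii) Write $q(v)=cf$, apply (\ref{der}) and reduce modulo $f$. This gives (\ref{tan}). We have $c\neq0$ in $K$ because $\{f=0\}\not\subset\Sigma$.

Let $P\subset V\otimes K$ be the space of vertices, and choose $\nu\in W$ with $\partial_\nu f\neq0$ in $K$. By (\ref{tan}), the restriction to $P$ of each $q_\mu$ is a multiple of that of $q_\nu$. If $\dim P\geq2$, these restrictions have a common nontrivial zero over $\overline K$. This would again give $\{f=0\}\subset\Sigma$.
\end{prf}

Thus a pointed hypersurface $D=\{f=0\}$ carries a well-defined rational map $v:D\dashrightarrow\PP(V)$, which we call its vertex. If $f$ is reducible, (\ref{tan}) remains true on each component $\{f_i=0\}$, since there $\partial_\mu f=(f/f_i)\,\partial_\mu f_i$. Every pointed hypersurface lies in $\Delta$. We regard the empty set as pointed.

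\begin{stat}{Corollary}{1.4}
If $p\neq2$, then $\delta$ is square-free and $\Delta$ is pointed.
\end{stat}

\begin{prf}
Here the vertices are the nonzero vectors of $\ker b$. So $\delta\neq0$ by Lemma 1.3 (i), and each component of $\Delta$ is pointed. By Lemma 1.3 (ii), $b$ has corank one at the generic point of a component. There $\adj b=a\,v\otimes v$ with $a\neq0$, and
$$\partial_\mu\delta={\rm tr}(\adj(b)\,b_\mu)=2a\,q_\mu(v).$$
This is nonzero for some $\mu$, so the component is reduced.
\end{prf}

\subsection{The reflections of a pencil}

Let $D=\{f=0\}$ be pointed of degree $d$. A general line $L\subset\PP(W)$ meets $D$ transversally at $d$ points $\lambda_1,\dots,\lambda_d$, at which $v$ is defined and the function $c$ of (\ref{tan}) is finite and nonzero. Choose a vector $v_i$ representing $v(\lambda_i)$. By transversality and (\ref{tan}), we have $q_\mu(v_i)\neq0$ for $\mu\in L\setminus\{\lambda_i\}$.

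Both $q_\mu(v_i)$ and $b_\mu(v_i,\cdot)$ are linear in $\mu$ and vanish at $\lambda_i$. So there is $\ell_i\in V^*$ such that
$$b_\mu(v_i,\cdot)=q_\mu(v_i)\,\ell_i\quad\text{for all }\mu\in L.$$
The \emph{reflection} attached to $\lambda_i$ is the map $x\mapsto x-\ell_i(x)v_i$. By the last formula it preserves $q_\mu$ for every $\mu\in L$. Its square is the identity because $\ell_i(v_i)=2$.

For $i\neq j$, the function $b_\mu(v_i,v_j)$ vanishes at $\lambda_i$ and at $\lambda_j$, hence on $L$. Therefore $\ell_i(v_j)=0$. The $d$ reflections commute, and their product is
\begin{equation}\label{prod}
\sigma_{D,L}(x)=x-\sum_{i=1}^d\ell_i(x)\,v_i.
\end{equation}

\subsection{The general study}

\begin{stat}{Theorem}{1.5}
The map $\sigma_D=\sigma_{D,L}$ does not depend on the general line $L$, and it belongs to $G$.
\end{stat}

\begin{prf}
On each component of $D$ put
$$M=\frac{\partial_\mu f}{q_\mu(v)}\;v\otimes v,$$
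where $\mu\in W$ is general. This does not depend on the scaling of $v$, and by (\ref{tan}) it does not depend on $\mu$. It is a rational section of $V\otimes V\otimes\oo_D(d-1)$, nonzero on each component.

\medskip

We first show that $M$ is regular. Since $D$ is Cohen--Macaulay, it is enough to check this at a point $\xi$ of codimension one in $D$. We work in a standard affine chart containing $\xi$. Let $\tilde\oo$ be the normalization of $\oo_{D,\xi}$. It is a finite product of semilocal principal ideal domains. We may therefore scale $v$ so that it lies in $V\otimes\tilde\oo$ and is nonzero modulo each maximal ideal.

Modulo such an ideal, $v$ is a vertex of the quadric $q_\xi$. Now $\xi$ has codimension two in $\PP(W)$, so $\xi\notin\Sigma$ by $(*)$, and this vertex is not on $X$. Hence $q_\mu(v)$ is nonzero modulo that ideal for all $\mu$ outside a proper subspace of $W$. There are finitely many maximal ideals, so $q_\mu(v)$ is a unit of $\tilde\oo$ for general $\mu$.

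By Fact 1.2 and Euler's relation, $\partial_\mu f\cdot\tilde\oo\subset\oo_{D,\xi}$. So $M$ is regular at $\xi$.

\medskip

Since $H^0(\oo_{\PP(W)}(-1))=H^1(\oo_{\PP(W)}(-1))=0$, the section $M$ extends uniquely to a symmetric tensor $M\in V\otimes V\otimes S_{d-1}$. View $b$ as a map $V\to V^*$ and $M$ as a map $V^*\to V$. The product $Mb$ has entries of degree $d$, and it vanishes on $D$ because $b(v,\cdot)=0$ there. Hence
\begin{equation}\label{const}
Mb=f\,\tau\quad\text{for a constant }\tau\in{\rm End}(V).
\end{equation}

It remains to compute $\tau$ on $L$. Parametrize $L$ by $\lambda+t\mu$ with $f(\mu)\neq0$, and write $\lambda_i=\lambda+t_i\mu$. Decomposing into partial fractions, we get
$$\frac{M(\lambda+t\mu)}{f(\lambda+t\mu)}
=\sum_{i=1}^d\frac{M(\lambda_i)}{\partial_\mu f(\lambda_i)\,(t-t_i)}
=\sum_{i=1}^d\frac{v_i\otimes v_i}{q_\mu(v_i)\,(t-t_i)}.$$
The coefficients of $1/t$ at infinity give
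$$\frac{M(\mu)}{f(\mu)}=\sum_{i=1}^d\frac{v_i\otimes v_i}{q_\mu(v_i)}.$$
Composing with $b_\mu$ we obtain $\tau(x)=\sum\ell_i(x)v_i$. So $\sigma_{D,L}=1-\tau$ for every general line $L$. This map preserves all the forms of a general pencil, hence all the forms of $W$.
\end{prf}

\begin{rem}{Remark}{1.6}
If $p\neq2$ and $\delta=ff'$, the proof of Corollary 1.4 shows that $f'M\equiv2\adj b$ modulo $f$. The regularity of $M$ then says that the entries of $\adj b$ lie in the ideal $(f,f')$. Passing from this property to a block decomposition is the method of \cite[Theorem 3.1]{KV}. The tensor $M$ replaces the adjugate, and it makes sense even when $\det b=0$.
\end{rem}

\section{The group of the linear system}

Let ${\cal P}$ be the set of pointed hypersurfaces. We regard it as the $\ZZ/2$-vector space having the irreducible ones as a basis. Choosing a line which is general for $D\cup D'$, we see from 1.3 that $\sigma_{D+D'}=\sigma_D\sigma_{D'}$. So $D\mapsto\sigma_D$ is a homomorphism ${\cal P}\to G$. We now study its image and its kernel.

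\subsection{The hypersurface of an automorphism}

Let $\sigma\in G$, and put $\tau=1-\sigma$ and $U=\im\tau$. We use the bilinear form which G.~E.~Wall \cite{W} attaches to an isometry. It is the form $\chi:U\times U\to S_1$ given by
\begin{equation}\label{wall}
\chi(\tau x,u)=b(x,u)\qquad(x\in V,\ u\in U).
\end{equation}
It is well defined: if $\sigma x=x$, then $b(x,y-\sigma y)=b(x,y)-b(\sigma x,\sigma y)=0$. Expanding the identity $q(x-\tau x)=q(x)$, and then polarizing, we find
\begin{equation}\label{diag}
\chi(u,u)=q(u),\qquad \chi(u,u')+\chi(u',u)=b(u,u').
\end{equation}

\begin{stat}{Proposition}{2.1}
The form $\det\chi$ is square-free of degree $\rk(1-\sigma)$. The hypersurface $D_\sigma=\{\det\chi=0\}$ is pointed, and $\sigma=\sigma_{D_\sigma}$.
\end{stat}

\begin{prf}
Consider a point of $W$ with values in any field, and a vector $u\neq0$ with $\chi(\cdot,u)=0$ at this point. By (\ref{wall}) and (\ref{diag}), $u$ is a vertex, and $\chi(u,\cdot)=0$ as well.

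So $\det\chi\neq0$ by Lemma 1.3 (i), and every component of $D_\sigma$ is pointed. By Lemma 1.3 (ii), at the generic point of a component both kernels of $\chi$ are spanned by the vertex $v$. There $\adj\chi=a\,v\otimes v$ with $a\neq0$, and
$$\partial_\mu\det\chi=a\,\chi_\mu(v,v)=a\,q_\mu(v).$$
This is nonzero for some $\mu$, so $\det\chi$ is square-free.

Take a general line $L$ and use the notation of 1.3 for $D_\sigma$, with $d=\dim U$. The $v_i$ lie in $U$. For $i\neq j$, the function $\chi_\mu(v_i,v_j)$ vanishes at $\lambda_i$ and at $\lambda_j$, hence on $L$. For $\mu\in L\setminus D_\sigma$ we have $\chi_\mu(v_i,v_i)=q_\mu(v_i)\neq0$. So the $v_i$ are independent and form a basis of $U$. If $\tau x=\sum a_iv_i$, then
$$a_i\,q_\mu(v_i)=\chi_\mu(\tau x,v_i)=b_\mu(x,v_i).$$
Thus $a_i=\ell_i(x)$, and $\sigma$ is given by (\ref{prod}).
\end{prf}

The map ${\cal P}\to G$ is therefore surjective. In particular $\sigma^2=1$ for every $\sigma\in G$. It follows that $\chi$ is symmetric, since $\chi(\tau x,\tau y)=b(x,y)-b(x,\sigma y)$ and $b(x,\sigma y)=b(\sigma x,y)$.

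\subsection{The relations}

The next proposition determines $G$ whenever $W$ contains a smooth quadric.

\begin{stat}{Proposition}{2.2}
Assume $\delta\neq0$.

{\rm (i)} If $p\neq2$ or $N$ is even, then $\rk(1-\sigma_D)=\deg D$ for all $D\in{\cal P}$, and ${\cal P}\to G$ is an isomorphism.

{\rm (ii)} If $p=2$ and $N$ is odd, write $\pf=hw$, where $h\in S$ and the coordinates of $w\in V\otimes S$ are coprime. Then $f_0=q(w)$ is square-free, $\delta=h^2f_0$, and $D_0=\{f_0=0\}$ is pointed. The kernel of ${\cal P}\to G$ is $\{\emptyset,D_0\}$.
\end{stat}

\begin{prf}
(i) Choose $\mu\in L$ with $b_\mu$ invertible, and write $\lambda_i=\lambda+t_i\mu$. The $v_i$ are eigenvectors of $b_\mu^{-1}b_\lambda$ for the distinct eigenvalues $-t_i$, so they are independent. The $\ell_i$ are nonzero multiples of the $b_\mu(v_i,\cdot)$, so they are independent too. We conclude by (\ref{prod}).

(ii) The vector $w$ is a vertex along each component of $D_0$. By (\ref{der}) we have $\partial_\mu f_0=q_\mu(w)$, so $f_0$ is square-free by (\ref{tan}). The tensor $M$ of $D_0$ is $w\otimes w$. Hence $Mb=0$, and $\sigma_{D_0}=1$ by (\ref{const}).

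Conversely, let $D=\{f=0\}$ be nonempty and pointed, with $\sigma_D=1$. Its tensor $M$ is symmetric and satisfies $Mb=0$. The generic kernel of $b$ is spanned by $w$, so $M=a\,w\otimes w$. Here $a\in S$, because the coordinates of $w$ are coprime. Comparing degrees gives $\deg f\geq\deg f_0$. Since $M$ is nonzero on each component of $D$, the vertex of $D$ is $w$, and so $f$ divides $f_0$. Hence $D=D_0$.
\end{prf}

\subsection{The case of characteristic 2}

\begin{stat}{Proposition}{2.3}
Let $p=2$, and let $X$ be a smooth complete intersection of $r$ quadrics with $N\geq2r-1$. Then $\delta\neq0$. If $N$ is odd, $\delta$ is square-free.
\end{stat}

The proof rests on the following bound for the syzygies of $b$.

\begin{stat}{Lemma}{2.4}
Under these hypotheses, a nonzero $v\in V\otimes S_a$ with $b(v,\cdot)=0$ has degree $a\geq(N-1)/2$.
\end{stat}

\begin{prf}
We work on $\PP(V)$, and put $E=T_{\PP(V)}(-2)$ and $c=N-r$. Consider the map $V\otimes\oo\to S_1\otimes\oo(1)$ given at the point $x$ by $y\mapsto b(x,y)$. As $b$ is alternating, it factors through $(V\otimes\oo)/\oo(-1)=E(1)$. We obtain a map
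$$\psi:E\longrightarrow S_1\otimes\oo.$$
Let $Z$ be the closed set where $\psi$ is not surjective. Since $X$ is smooth of codimension $r$, the set $Z$ does not meet $X$. So $\dim Z\leq r-1$, that is, $\codim Z\geq c$.

The part of degree $c$ of the Koszul complex of $\psi$ is
$$0\to\Lambda^cE\to\Lambda^{c-1}E\otimes S_1\to\cdots\to E\otimes S_{c-1}\to\oo\otimes S_c.$$
Outside $Z$, the bundle $E$ is locally the direct sum of $S_1\otimes\oo$ and $\ker\psi$. The only homology of the complex there is $\Lambda^c\ker\psi$, and this is zero because $\ker\psi$ has rank $c-1$. We thus have a complex of vector bundles of length $c$ on a smooth variety, which is exact outside a closed set of codimension at least $c$. By the acyclicity lemma \cite[Lemme 1.8]{PS}, such a complex is exact in all positive homological degrees.

Twist by $\oo(1)$, and let ${\cal K}$ be the kernel of $E(1)\otimes S_{c-1}\to\oo(1)\otimes S_c$. Then
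$$H^0({\cal K})=\{v\in V\otimes S_{c-1}\ :\ b(v,\cdot)=0\},$$
and the resolution of ${\cal K}$ just obtained gives
$$h^0({\cal K})\leq\sum_{i=2}^c h^{i-2}\big((\Lambda^iE)(1)\big)\,\dim S_{c-i}.$$
We have $(\Lambda^iE)(1)\simeq\Omega^{N-1-i}(N+1-2i)$. Recall Bott's formula on $\PP^{N-1}$, which holds in every characteristic. For $j<N-1$, the space $H^j(\Omega^e(t))$ vanishes unless $j=0$ and $t>e$, or $j=e$ and $t=0$; in the last case it has dimension one. The first case does not occur in our sum, since $t=e$ for $i=2$. The second occurs only if $2i=N+1$. So $h^0({\cal K})=0$ if $N$ is even, and
$$h^0({\cal K})\leq\dim S_{c-1-m}\quad\text{if }N=2m+1,$$
where $S_j=0$ for $j<0$.

Suppose that $a<(N-1)/2$. The hypothesis $N\geq2r-1$ means $c\geq(N-1)/2$, so $a\leq c-1$. Then $H^0({\cal K})$ contains the nonzero space $S_{c-1-a}\cdot v$. This is impossible for even $N$. For odd $N$ it is also impossible, because $a<m$ and $r\geq2$ give $\dim S_{c-1-a}>\dim S_{c-1-m}$.
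\end{prf}

\begin{prf}[Proof of Proposition 2.3]
Let $2\rho$ be the generic rank of $b$, and suppose $2\rho<N$. Choose a principal submatrix of size $2\rho+1$ and rank $2\rho$. Its vector of Pfaffians, completed by zeros, is a nonzero $v\in V\otimes S_\rho$. The coordinates of $b(v,\cdot)$ are zero or are Pfaffians of size $2\rho+2$, so they all vanish. By Lemma 2.4, $2\rho\geq N-1$.

If $N$ is even, it follows that $\det b\neq0$. If $N$ is odd, it follows that $\pf\neq0$, and then $\delta=q(\pf)\neq0$ by Lemma 1.3 (i). By Lemma 2.4 again, the coordinates of $\pf$ are coprime. So $\delta$ is square-free by Proposition 2.2 (ii).
\end{prf}

\begin{prf}[Proof of Theorem 0.2]
Assertion (i) follows from Theorem 1.5 and Proposition 2.1. Assertion (ii) follows from Corollary 1.4 and Proposition 2.3. We prove (iii).

Let $p\neq2$. By Corollary 1.4 and Proposition 2.2 (i), the components $D_1,\dots,D_s$ of $\Delta$ form a basis of ${\cal P}\simeq G$, and the ranks are as stated. The map $1-\sigma_\Delta$ is invertible, so $\sigma_\Delta=-1$. This gives the description of $G/\{\pm1\}$.

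Put $V_j=\im(1-\sigma_{D_j})$. For a general line $L$, this space has as a basis the vertices of the points of $D_j\cap L$. By 1.3, the vertices of the points of $\Delta\cap L$ form a basis of $V$ which is orthogonal for the forms of $L$. So $V=\bigoplus V_j$. This decomposition does not depend on $L$, so it is orthogonal for all the forms of $W$. The discriminant of the block $V_j$ vanishes on $D_j$ and has degree $\deg D_j$, so it is an equation of $D_j$.

Let $p=2$. Then $N$ is odd, since otherwise $\delta$ is a square. In Proposition 2.2 (ii) we have $D_0=\Delta$, so $G\simeq(\ZZ/2)^s/\langle\Delta\rangle$. Let $D=\{f=0\}$, $D'=\{f'=0\}$ and $\sigma=\sigma_D$. Then $D_\sigma$ is $D$ or $D'$, so $\rk(1-\sigma)=\deg D_\sigma\geq\deg f$. The opposite inequality follows from (\ref{prod}).
\end{prf}

\subsection{The limits of the hypotheses}

\begin{rem}{Examples}{2.5}
(i) \emph{Codimension $2$ is not enough in $(*)$, for any $r\geq3$.} Let $k=\CC$, let $m\geq r-1$, and fix a linear space $\Pi\simeq\PP^m$ in $\PP^{2m}$. Let $W'$ be spanned by $r-1$ general quadrics containing $\Pi$, and let $W=W'\oplus kq_0$ with $q_0$ general.

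By Bertini's theorem, $X$ is smooth of codimension $r$ outside $\Pi$. So if $x\in X$ is a vertex of $q_\lambda$, then $x\in\Pi$. As $q_0$ is nondegenerate on $\Pi$, we also have $\lambda\in W'$. These pairs $(\lambda,x)$ are defined in $\PP(W')\times\Pi$ by $m$ general bilinear equations and by $q_0(x)=0$. Hence $\dim\Sigma\leq r-3$, that is, $\codim\Sigma\geq2$.

Every quadric of $W'$ is singular because it contains $\Pi$. So the equation of $W'$ divides $\delta$. If this factor came from a block of size one, the quadrics of $W'$ would have a common vertex. By Bertini's theorem this vertex would lie on $\Pi$, where it would satisfy $(r-1)m>m$ general linear equations. This is impossible.

\smallskip

(ii) \emph{Theorem 0.2 applies to all smooth curves cut out by quadrics in $\PP^n$ for $n\geq5$, but its conclusion can fail for $n=4$.} Take a general complex curve of genus 2 and degree 6 in $\PP^4$. It is cut out by four quadrics, and $\Delta$ is the union of a plane and a Kummer surface \cite[Proposition 3.1]{AGP}. The plane consists of the quadrics containing a smooth cubic scroll, and these have no common vertex.

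\smallskip

(iii) \emph{The bound $N\geq2r-1$ of Proposition 2.3 is sharp.} Let $p=2$ and $r<N\leq2r-2$. Take coordinates $x_1,\dots,x_r,y_1,\dots,y_{N-r}$. The monomials $x_i^2$, $x_iy_j$, $y_jy_l$ span a base-point-free system, which embeds the complement of $\Pi=\{y=0\}\simeq\PP^{r-1}$. Let $W$ be spanned by $r$ general members. Then $X$ does not meet $\Pi$, so it is a smooth complete intersection by Bertini's theorem for embeddings. But each $b_\lambda$ vanishes on $\Pi\times\Pi$, so its rank is at most $2(N-r)\leq N-2$. Hence $\delta=0$: every quadric containing $X$ is singular.
\end{rem}

\section{Canonical embeddings}

\subsection{Preliminaries}

\begin{stat}{Lemma}{3.1}
Assume $(*)$. Let $\sigma\in G$, $U=\im(1-\sigma)$ and $d=\dim U$. If $x\in X\cap\PP(U)$, then $\dim T_xX\geq N-d$. If $x\in X\setminus\PP(U)$ is fixed by $\sigma$, then $\dim T_xX\geq d$. In particular, if $X$ is smooth of dimension less than $\min(d,N-d)$, then $\sigma$ has no fixed point on $X$.
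\end{stat}

\begin{prf}
We also write $x$ for a vector representing the point, and we put $\tau=1-\sigma$. Suppose $x\in U$. If $\tau z=ax$, then $b(z,x)=a\chi(x,x)=a\,q(x)=0$. So the affine tangent space contains $\tau^{-1}(kx)$, which has dimension $N-d+1$.

Suppose that the point $x$ is fixed and is not in $\PP(U)$. Then $\tau x\in kx\cap U=0$. By (\ref{wall}) we have $b(x,U)=0$, so the affine tangent space contains $U\oplus kx$.
\end{prf}

\subsection{Complete intersections}

\begin{prf}[Proof of Theorem 0.1]
Here $N=2r-1$ and $\dim X=r-2$. By Fact 1.1 and Theorem 0.2 (ii), $\delta$ is square-free.

By Theorem 0.2 (iii), a factor of degree $r-1$ gives $\sigma\in G$ with $\rk(1-\sigma)=r-1$. It has no fixed point on $X$ by Lemma 3.1. Non-proportional factors give distinct elements of $PGL(V)$. As $X$ is irreducible and nondegenerate, they give distinct involutions of $X$.

Conversely, let $\iota$ be a fixed-point-free involution of $X$. We have $\omega_X\simeq\oo_X(1)$, $H^0(\oo_X(1))=V^*$ and $H^0({\cal I}_X(2))=W$. So $\iota$ is induced by a linear involution $\sigma$ of $V$ which stabilizes $W$. Put $F=\ker(1-\sigma)$. We may assume $\dim F\geq r$: for $p\neq2$ replace $\sigma$ by $-\sigma$ if necessary, and for $p=2$ use $(1-\sigma)^2=0$.

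The forms of $W$ have no common zero on $\PP(F)$, so their restrictions to $F$ span a space of dimension at least $\dim F$. Hence $\dim F=r$, and restriction to $F$ is injective on $W$. For each $\lambda$, the form $q_\lambda\circ\sigma-q_\lambda$ belongs to $W$ and vanishes on $F$, so it is zero. Thus $\sigma\in G$ and $\rk(1-\sigma)=r-1$. By Proposition 2.1, $\sigma$ comes from the factor $\det\chi$ of $\delta$, which has degree $r-1$.
\end{prf}

\begin{rem}{Remark}{3.2}
The same proof applies to a smooth complete intersection of $r$ quadrics in $\PP^{2r-1}$, whose canonical bundle is trivial, and to its fixed-point-free involutions induced by $PGL(V)$. For $p\neq2$ they correspond to the unordered factorizations of $\delta$ into two forms of degree $r$. For $p=2$, by Propositions 2.3 and 2.2 (i), they correspond to the pointed hypersurfaces of degree $r$.
\end{rem}

\subsection{Canonical curves}

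Let $C$ be a smooth non-hyperelliptic curve of genus $g\geq5$. We take $V=H^0(\omega_C)^*$ and $W=H^0({\cal I}_C(2))$. We use the theorems of Noether and of Enriques--Babbage--Petri, which hold in every characteristic \cite{SD}. They say that $r=\binom{g-2}{2}$, and that the base scheme $X$ is $C$ itself, with two exceptions. If $C$ is trigonal, $X$ is a smooth rational normal surface scroll of degree $g-2$. If $C$ is a plane quintic, $X$ is the Veronese surface.

\begin{stat}{Lemma}{3.3}
If $C$ is bielliptic, then $\Delta$ contains a hyperplane. Conversely, if $X=C$ and $\sigma\in G$ satisfies $\rk(1-\sigma)=1$, then $C/\sigma$ has genus one.
\end{stat}

\begin{prf}
If $\pi:C\to E$ is a double cover of a curve of genus one, then $\omega_C=\pi^*\eta$ with $\deg\eta=h^0(\eta)=g-1$. The kernel of $S^2H^0(\eta)\to H^0(\eta^2)$ has dimension at least $\binom g2-(2g-2)=r-1$. It consists of forms of $W$ in $g-1$ variables, and these are singular.

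Now let $X=C$, so that $(*)$ holds by Fact 1.1, and let $\im(1-\sigma)=kv$. By Lemma 3.1 the point $v$ is not on $C$. The projection from $v$ is invariant under $\sigma$, so it factors through $Y=C/\sigma$. It gives a line bundle $\eta$ on $Y$ with $\deg\eta=g-1$ and $h^0(\eta)\geq g-1$. By Clifford's theorem $\eta$ is nonspecial, so $Y$ has genus at most one by Riemann--Roch. Its genus is one because $C$ is not hyperelliptic.
\end{prf}

\begin{stat}{Lemma}{3.4}
Assume $(*)$ and $g\geq7$. No $\sigma\in G$ satisfies $2\leq\rk(1-\sigma)\leq g/2$.
\end{stat}

\begin{prf}
Let $U=\im(1-\sigma)$ have dimension $d$, and let $F\subset H^0(\omega_C)$ be its annihilator. The linear map $\lambda\mapsto\chi_\lambda$ sends $W$ to the space of symmetric bilinear forms on $U$, which has dimension $\binom{d+1}{2}$.

If $\chi_\lambda=0$, then every nonzero vector of $U$ is a vertex of $q_\lambda$, by (\ref{wall}) and (\ref{diag}). So $q_\lambda$ lies in the kernel of $S^2F\to H^0(\omega_C^2)$. The sections of $F$ have $g-d$ distinct orders of vanishing at a point of $C$, so the image of this map has dimension at least $2(g-d)-1$. Its kernel therefore has dimension at most $\binom{g-d-1}{2}$. We obtain
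$$\binom{g-2}{2}\leq\binom{d+1}{2}+\binom{g-d-1}{2},$$
that is, $(d+1)(g-d-1)\leq2g-3$. If $2\leq d\leq g/2$, both factors on the left are at least 3 and their sum is $g$. Then $3(g-3)\leq2g-3$, which contradicts $g\geq7$.
\end{prf}

We now prove Theorem 0.3, according to the nature of $X$. Assume $p\neq2$ and $g\geq6$.

\subsubsection{The case $X=C$}

Hypothesis $(*)$ holds by Fact 1.1. No $\sigma\in G$ satisfies $2\leq\rk(1-\sigma)\leq g/2$. For $g\geq7$ this is Lemma 3.4. For $g=6$, such a $\sigma$ would have no fixed point on $C$ by Lemma 3.1, and the Hurwitz formula forbids this in even genus.

By Theorem 0.2, $\delta$ is square-free and has no factor of degree $e$ with $2\leq e\leq g-2$. So it is irreducible, or the product of a linear form and an irreducible form. By Theorem 0.2 (iii) and Lemma 3.3, the second case occurs exactly when $C$ is bielliptic.

\subsubsection{The trigonal case}

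Here $C$ is not bielliptic, by the Castelnuovo--Severi inequality.

\medskip

Let $g\geq8$. Fact 1.1 applied to the scroll $X$ gives $(*)$. If $\delta$ were reducible, Theorem 0.2 and Lemma 3.4 would give $\sigma\in G$ with $\im(1-\sigma)=kv$ for some $v\neq0$. By Lemma 3.1 the point $v$ is not on $X$. The projection from $v$ is invariant under $\sigma$, so it maps $X$ with degree at least 2 onto a nondegenerate surface of $\PP^{g-2}$. This gives $g-2\geq2(g-3)$, which is absurd.

\medskip

For $g=6$ and $g=7$ we compute. The space $W$ is spanned by the minors of a $2\times(g-2)$ matrix of linear forms on $V$. A general such matrix defines the balanced scroll, of type $(2,2)$ or $(2,3)$ respectively. The only other smooth scroll has type $(1,3)$ or $(1,4)$. Irreducibility of $\delta$ is an open condition on the matrix. So it is enough to show that $\delta$ is not irreducible for the type $(2,2)$, and is irreducible for the type $(1,4)$.

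\medskip

The scroll of type $(2,2)$ is the product of $\PP^1$ and a smooth conic in $\PP(k^2\otimes k^3)$. Let $\gamma$ be the polar form of the conic, and let $\epsilon$ be a nonzero alternating form on $k^2$. The polar forms of $W$ are the $\beta\otimes\gamma+\epsilon\otimes\alpha$, with $\beta$ symmetric on $k^2$ and $\alpha$ alternating on $k^3$. The kernel of such a form contains $\ker\beta\otimes\ker\alpha$. So $\det\beta$ divides $\delta$.

\medskip

For the type $(1,4)$, the forms of $W$ are
$$A(x_0,\dots,x_4)+y_0\sum_{i=0}^3c_ix_{i+1}-y_1\sum_{i=0}^3c_ix_i,$$
where $A$ vanishes on the rational normal quartic, parametrized by $\nu:k^2\to k^5$. Write $[u,u']$ for the determinant of two vectors of $k^2$. The polar form $b_A$ of $A$ satisfies
$$b_A(\nu(u),\nu(u'))=[u,u']^2\,\Phi_A(u,u'),$$
and $A\mapsto\Phi_A$ is an isomorphism onto the six-dimensional space of symmetric forms of bidegree $(2,2)$.

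Let $\omega\in\Lambda^3k^5$ be dual to the exterior product of the two linear forms $\sum c_ix_i$ and $\sum c_ix_{i+1}$. Expanding the determinant gives $\delta=\pm(\Lambda^3b_A)(\omega,\omega)$. Write the binary cubic with coefficients $c_i$ as $[\,\cdot\,,u_1][\,\cdot\,,u_2][\,\cdot\,,u_3]$. The two linear forms are independent when the cubic is nonzero, and they vanish at the $\nu(u_i)$. Comparing degrees in the $u_i$, we get, up to a nonzero constant,
$$\nu(u_1)\wedge\nu(u_2)\wedge\nu(u_3)=[u_1,u_2][u_1,u_3][u_2,u_3]\;\omega.$$
The Gram matrix of the $\nu(u_i)$ has zero diagonal. So, up to a nonzero constant,
$$\delta=\Phi_A(u_1,u_2)\,\Phi_A(u_1,u_3)\,\Phi_A(u_2,u_3).$$
Each of these three factors is linear in $A$ with coprime coefficients, hence irreducible in the variables $(A,u_1,u_2,u_3)$. They are permuted transitively by the permutations of the $u_i$. A factor of $\delta$ in $S$ is symmetric in the $u_i$, so $\delta$ is irreducible.

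\subsubsection{The case of plane quintics}

Here $V$ is the space of symmetric $3\times3$ matrices $x$. The forms of $W$ are the ${\rm tr}(\lambda\adj x)$, with $\lambda$ a symmetric matrix. The form given by $\lambda=1$ is $\sum_{i<j}(x_{ii}x_{jj}-x_{ij}^2)$, which is nondegenerate. By equivariance under $GL_3$, the same holds for every invertible $\lambda$. So $\delta$ is a nonzero multiple of $(\det\lambda)^2$, and it is reducible. It has no linear factor, so $C$ is not bielliptic by Lemma 3.3. This completes the proof of Theorem 0.3.\hfill$\Box$

\begin{rem}{Remark}{3.5}
Lemmas 3.1, 3.3 and 3.4 hold for $p=2$. If $X=C$ and $g\geq6$, they show that every nontrivial element of $G$ is a bielliptic involution. We do not determine the factorization of $\delta$ in that case, because Proposition 2.3 concerns complete intersections only.

In genus 5 there is no such restriction. Let $C$ be neither hyperelliptic nor trigonal. In every characteristic, Theorems 0.1 and 0.2 and Lemma 3.3 give:
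\begin{itemize}
\item $\Delta$ is a reduced plane quintic;
\item $\Delta$ contains a line $\Leftrightarrow$ $C$ is bielliptic;
\item $\Delta$ contains a conic $\Leftrightarrow$ $C$ is an \'etale double cover of a curve of genus 3, and the conics contained in $\Delta$ correspond bijectively to the fixed-point-free involutions of $C$.
\end{itemize}
\end{rem}

\begin{thebibliography}{ACGH}

\bibitem[AGP]{AGP} J. d'Almeida, L. Gruson and N. Perrin, \textit{Quelques remarques sur les courbes de genre 5}, arXiv preprint, July 2003.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \textit{Geometry of algebraic curves I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[B]{B} A. Beauville, \textit{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 309--391.

\bibitem[DD]{DD} I. Dolgachev and A. Duncan, \textit{Regular pairs of quadratic forms on odd-dimensional spaces in characteristic 2}, Algebra Number Theory 12 (2018), 99--130.

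\bibitem[I]{I} Y. Ishitsuka, \textit{Orbit parametrizations of theta characteristics on hypersurfaces over arbitrary fields}, arXiv:1412.6978.

\bibitem[KV]{KV} D. Kerner and V. Vinnikov, \textit{Determinantal representations of singular hypersurfaces in $\PP^n$}, Adv. Math. 231 (2012), 1619--1654.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \textit{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem[SD]{SD} B. Saint-Donat, \textit{On Petri's analysis of the linear system of quadrics through a canonical curve}, Math. Ann. 206 (1973), 157--175.

\bibitem[Ta]{Ta} H. Tanaka, \textit{Discriminant divisors for conic bundles}, arXiv:2308.08119.

\bibitem[Te]{Te} M. Teixidor i Bigas, \textit{For which Jacobi varieties is ${\rm Sing}\,\Theta$ reducible?}, J. reine angew. Math. 354 (1984), 141--149.

\bibitem[W]{W} G. E. Wall, \textit{The structure of a unitary factor group}, Publ. Math. IH\'ES 1 (1959), 7--23.

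\bibitem[Z]{Z} Y. Zhang, \textit{Automorphisms of odd dimensional $(2,2)$-complete intersections in characteristic 2}, arXiv:2601.04109.

\end{thebibliography}

\end{document}
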